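# Extremal length, Liouville's theorem, and the uniqueness of branched circle packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubejko showed that a circle packing of finite valence for a recurrent triangulation of bounded degree is determined, up to similarity, by its branch set. He conjectured that the degree bound is superfluous. We disprove this conjecture and find the sharp condition that replaces the bound. Uniqueness holds on every parabolic triangulation whose degrees grow subexponentially with respect to vertex extremal length. It can fail at every exponential rate, even on recurrent triangulations.

We also prove a quantitative Liouville theorem that needs neither recurrence nor a degree bound: a ratio function is either constant or grows at least like a power.

## 1 Introduction

A univalent circle packing that fills the plane is determined by its combinatorics. This is due to Rodin and Sullivan [RS] for bounded degree and to Schramm [Sc] in general, and He [H] extended it to overlapping patterns. Branched packings that cover the plane finitely many times were introduced by Dubejko [D1] as discrete polynomials. In [D2, Theorem 4.2] he proved that they are determined by their branch sets when the triangulation is recurrent and of bounded degree. He conjectured that the same holds for all recurrent triangulations, and he expected it even for all parabolic ones, those whose univalent packing fills the plane. The later rigidity theorems known to us, such as those of [H] and [HZ], concern unbranched packings.

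Both expectations turn out to be false. Theorem 5.1 gives, for every valence $d\ge2$, a parabolic triangulation carrying a continuum of non-similar discrete polynomials with the same branch set. For $d\ge3$ the triangulation is recurrent. Thus Schramm's theorem has no unconditional analogue in any higher valence.

Nevertheless, the hypotheses of [D2] can be weakened a great deal. By Theorem 4.1, uniqueness holds on a parabolic triangulation unless the vertices of degree greater than $\Delta$ come within extremal length $O(\log\Delta)$ of a fixed vertex. It also holds if one of the packings has no circles whose radius is a power, greater than one, of their distance from the origin. The examples show that both conditions are sharp.

The proofs treat the difference between the angles of two packings as a flow and follow a random path along it. This gives a power-growth Liouville theorem (Theorem 3.1), and length–area arguments then give uniqueness. Several ingredients come from earlier work. The view of angle changes as flows goes back to Stephenson [St1]. The description of a packing by orthogonal circles and the variational principle are those of [BS] and [CdV]. The bound on the derivative of an angle by the angle itself appears in [H], and the passage from flows to random paths is standard [LP]. The use of a path along which one metric is much shorter than another is modelled on Huber [Hu].

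We close with a remark. Bowers and Ruffoni [BR] found a different kind of flexibility for infinite packings, obtained by varying the cone angles at punctures. In our examples the surface has one end and all cone angles are fixed. What varies is the way the total angle is shared between two parts of that end.

## 2 Basic facts

Throughout, $\mathbb K$ is a locally finite simplicial triangulation of an open disc, with a root vertex $o$. A *label* is a positive function $\rho$ on the vertices. It makes each face a euclidean triangle, the edge $uv$ having length $\rho(u)+\rho(v)$. The angle sum at $v$ is denoted $\Theta_\rho(v)$.

A *circle packing* $P$ for $\mathbb K$ assigns circles in $\mathbf C$ to the vertices so that positively oriented faces give positively oriented triples of externally tangent circles. Its radii form a label with angle sums $2\pi(n(v)+1)$, where the $n(v)\ge0$ are integers. The *branch set* lists the vertices with $n(v)>0$, together with these orders. Conversely, every label with such angle sums comes from a packing, unique up to rigid motions [St2]. So two packings are similar exactly when their labels are proportional.

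Let $S_P:\mathbb K\to\mathbf C$ be the piecewise affine map sending vertices to centers. The *valence* of $P$ is the supremum of the number of preimages of a point. We call $P$ *proper* if $S_P$ is proper. The map $S_P$ is holomorphic for the conformal structure given by the label, so for proper $P$ it is a polynomial in a uniformizing coordinate. These are the range packings of the discrete polynomials of [D1], [D2]. The complex $\mathbb K$ is *parabolic* if it has a packing for which $S_P$ is a homeomorphism onto $\mathbf C$.

For a set $A$ of vertices, Cannon's *vertex extremal length* [C] from $o$ to $A$ is
$$\operatorname{VEL}(A)=\sup_\omega\ \Big(\inf_\Gamma\sum_{v\in\Gamma}\omega(v)\Big)^2\Big/\sum_v\omega(v)^2 .$$
Here $\omega\ge0$ is nonzero and square summable, and $\Gamma$ runs over edge paths from $o$ to $A$. The *resistance* $\mathcal R(A)$ is the reciprocal of the infimum of $\sum_{uv}(\psi(u)-\psi(v))^2$ over functions with $\psi(o)=0$ and $\psi|_A=1$. Both are infinite if $A=\emptyset$. Taking $\omega(v)=\max_{u\sim v}|\psi(u)-\psi(v)|$ gives $\mathcal R(A)\le2\operatorname{VEL}(A)$. Recurrence means that $\mathcal R$ is unbounded on complements of finite sets.

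**Theorem 2.1** ([HSc]). *If $\operatorname{VEL}$ is unbounded on complements of finite sets, then $\mathbb K$ is parabolic. In particular, recurrent triangulations are parabolic.*

It is convenient to treat vertices and faces alike. We call both *nodes*, and call a vertex and a face *adjacent* if they are incident. Extend a label $\rho$ by letting $\rho(f)$ be the inradius of the face $f$. For adjacent nodes put
$$\alpha_\rho(x,y)=2\arctan\frac{\rho(y)}{\rho(x)},\qquad\text{so that}\qquad\alpha_\rho(x,y)+\alpha_\rho(y,x)=\pi. \tag{2.1}$$
Then $\alpha_\rho(v,f)$ is the angle of $f$ at $v$. The sum $\Theta_\rho(x)=\sum_y\alpha_\rho(x,y)$ is the angle sum if $x$ is a vertex, and equals $2\pi$ if $x$ is a face.

Let $P$ be a packing with label $\rho$. In the surface $\mathbb K$, let $\hat D_x$ be the closed disc of radius $\rho(x)$ about the vertex $x$, or the inscribed disc of the face $x$. Put $D_x=S_P(\hat D_x)$. Each edge carries one *contact point*, which lies on the circles of its two ends and its two faces. The following facts can be read off from a single triangle.

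- **(D1)** The vertex discs have disjoint interiors, and so do the face discs. Together they cover $\mathbb K$.
- **(D2)** Discs of distinct non-adjacent nodes meet only at a common contact point. Thus which discs meet depends only on $\mathbb K$. The discs meeting $\hat D_x$ cover a neighborhood of $\hat D_x$.
- **(D3)** The contact points cut $\partial\hat D_x$ into the arcs $\partial\hat D_x\cap\hat D_y$, of angle $\alpha_\rho(x,y)$. Apart from its endpoints, such an arc is interior to $\hat D_y$. The lens $D_x\cap D_y$ lies in the disc whose diameter joins these two endpoints.

Call $\log|z|$ the *level* of $z$, and let $I_P(x)$ be the interval of levels of points of $D_x$. The node $x$ *crosses* an interval $I$ if $I\subset I_P(x)$. Put
$$W_P(t)=\{x:t\in I_P(x)\},\qquad A_P(t)=\{x:\max I_P(x)<t\},\qquad Y_P(t)=A_P(t)\cup W_P(t).$$
If $x\in A_P(t)$, every node whose disc meets $\hat D_x$ belongs to $Y_P(t)$.

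**Lemma 2.2.** *If $P$ has finite valence, there is an integer $\nu$ with the following properties.*

1. *For every unit interval $I$, $\sum_x|I_P(x)\cap I|^2\le\nu$. In particular, at most $\nu$ nodes cross $I$.*
2. *The discs $D_x$ contained in $\{|z|\le R\}$ satisfy $\sum\rho(x)^2\le\nu R^2$.*

*If $P$ is proper, then $Y_P(t)$ is finite, and $W_P(t)$ is connected for large $t$.*

*Proof.* By (D1), the discs $D_x$ cover almost every point a bounded number of times. This gives (2). If $I=[t,t+1]$, then $D_x$ contains a disc of diameter at least $e^t|I_P(x)\cap I|$ lying in the annulus $e^t\le|z|\le e^{t+1}$. This gives (1).

For proper $P$ and large $t$, the set $\Gamma_t=\{|S_P|=e^t\}$ is a Jordan curve. It is covered by the discs of $W_P(t)$, so connectedness follows from (D2). ∎

**Lemma 2.3.** *If $\mathbb K$ is parabolic, every packing $Q$ of finite valence is proper. In particular, its branch set is finite.*

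*Proof.* Let $O$ be a univalent packing filling $\mathbf C$, and let $\omega(x)$ be the spherical diameter of the $Q$-disc of $x$. Finite valence gives $\sum\omega^2<\infty$. By Lemma 2.2(1),
$$\int_j^{j+1}\sum_{x\in W_O(t)}\omega(x)\,dt\le\Big(\nu\sum_{x\notin A_O(j)}\omega(x)^2\Big)^{1/2}\longrightarrow0 .$$
So there are $t_j\in[j,j+1]$ such that the $Q$-discs of the connected set $W_O(t_j)$ lie in a spherical cap $B_j$ of radius tending to $0$.

Let $\Omega_j\subset\mathbb K$ be the union of the $Q$-discs of $Y_O(t_j)$. These compact sets exhaust $\mathbb K$, and $S_Q(\partial\Omega_j)\subset B_j$ by (D2). Hence $S_Q|_{\Omega_j}$ has a constant degree $d_j$ over the complement of $B_j$ in the sphere, and $d_j>0$ for large $j$. Since the value $\infty$ is omitted, $\infty\in B_j$. The $d_j$ are non-decreasing and bounded by the valence, so they are eventually constant. Therefore the preimage of any compact set lies in some $\Omega_j$. ∎

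## 3 Flows between labelled complexes

The aim of this section is the following form of Liouville's theorem.

**Theorem 3.1.** *Let $P$ be a proper packing with label $\rho$, and let $\sigma$ be a label with $\Theta_\sigma\ge\Theta_\rho$. If $\sigma/\rho$ is not constant, there is $\delta>0$ such that, for all large $R$, some triangle of $P$ meeting $\{|z|<R\}$ has a vertex $v$ with $\sigma(v)/\rho(v)\ge R^\delta$.*

Before the proof we note a consequence, which removes the recurrence hypothesis from [D2, Corollary 3.3]. For unbranched range packings it can also be obtained by the method of [H].

**Corollary 3.2.** *Let $P$ be a univalent packing filling $\mathbf C$, and let $Q$ be any packing for the same complex. If the ratio of the radii of $Q$ to those of $P$ is bounded, it is constant.*

Let $\rho,\sigma$ be as in the theorem, with $\sigma/\rho$ not constant. On nodes and on pairs of adjacent nodes define
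$$h=\log(\sigma/\rho),\qquad J(x,y)=\alpha_\sigma(x,y)-\alpha_\rho(x,y).$$
By (2.1), $J$ is antisymmetric and has the sign of $h(y)-h(x)$. Also $\sum_yJ(x,y)\ge0$, so the outflow at each node is at least the inflow. The function $g(s)=2\arctan e^s$ satisfies $g'=\sin g\le g$. Hence, if $h(y)>h(x)$,
$$0<J(x,y)=\alpha_\rho(y,x)-\alpha_\sigma(y,x)\le\alpha_\rho(y,x)\min\{1,h(y)-h(x)\}. \tag{3.1}$$

Fix a node $X_0$ with outflow $F>0$. Let $X=(X_0,X_1,\dots)$ be the Markov chain that steps from $x$ to $y$ with probability proportional to $J(x,y)^+$. It never stops, and $h$ increases strictly along it, so it leaves every finite set.

Let $p(x)$ be the probability that $X$ visits $x$, and $p(x,y)$ the probability that it steps from $x$ to $y$. By induction on $k$, the probability of visiting $x$ by time $k$ is at most the outflow at $x$ divided by $F$. So $Fp(x,y)\le J(x,y)^+$, and (3.1) gives
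$$\frac{p(x,y)^2}{\alpha_\rho(y,x)}\le\frac1F\,p(x,y)\min\{1,h(y)-h(x)\}. \tag{3.2}$$

In this section and the next, $C$ and $c$ are positive constants that may depend on the two labels.

**Lemma 3.3.**

1. *For every set $Y$ of nodes and every real $T$,*
$$\mathbf E\sum_{x\in X\cap Y,\ h(x)\ge T}\rho(x)\le Ce^{-T}\Big(\sum_{x\in Y}\sigma(x)^2\Big)^{1/2}.$$
2. *Let $\tau(L)$ be the first time $X$ is outside $A_P(L)$. There is $\delta>0$ such that, for all large $L$, with probability at least $1/2$ we have $h(X_{\tau(L)})\ge h(X_0)+\delta L$.*

*Proof.* (1) For $y\ne X_0$ we have $p(y)=\sum_xp(x,y)$. Cauchy–Schwarz and (3.2) give
$$p(y)^2\le\frac{\Theta_\rho(y)}F\sum_xp(x,y)\min\{1,h(y)-h(x)\}.$$
Along any one path, the steps ending in $\{s\le h\le s+1\}$ contribute at most $2$ to the sum of these minima. Since $\Theta_\rho$ is bounded, $\sum_{s\le h(y)\le s+1}p(y)^2\le C$ for every $s$. Hence $\sum_{h\ge T}p^2e^{-2h}\le Ce^{-2T}$. The expectation in (1) is the sum of $p\,e^{-h}\sigma$ over $Y\cap\{h\ge T\}$, and Cauchy–Schwarz finishes the proof.

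(2) Put $\eta(x)=\max\{0,\max I_P(x)\}$. We first show that
$$\sum_{y\in Y_P(L)}\ \sum_x\alpha_\rho(y,x)\big((\eta(y)-\eta(x))^+\big)^2\le CL. \tag{3.3}$$
Only nodes with $\eta(y)>0$ contribute. On the arc $\partial D_y\cap D_x$ we have $\log|z|\le\eta(x)$. So by (D3) the inner sum is at most $\Theta_\rho(y)$ times the mean of $(\eta(y)-\log|z|)^2$ over $\partial D_y$.

This mean is at most $|I_P(y)|^2$. It is also bounded by an absolute constant, because $|z|\ge\frac12e^{\eta(y)}|\sin\theta|$ on $\partial D_y$, where $\theta$ is the angle on the circle measured from the point farthest from $0$. Finally, $I_P(y)$ meets $[0,L]$, so some interval $[j,j+1]$ with integer $-2\le j\le L+1$ contains a part of $I_P(y)$ of length at least $\frac12\min\{1,|I_P(y)|\}$. Thus (3.3) follows from Lemma 2.2(1).

Let $E$ be the event $h(X_{\tau(L)})\le h(X_0)+\delta L$. On $E$, the function $\eta$ gains at least $L-\eta(X_0)$ along steps $(x,y)$ with $y\in Y_P(L)$ and $h(y)\le h(X_0)+\delta L$. By (3.2), the sum of $p(x,y)^2/\alpha_\rho(y,x)$ over such pairs is at most $\delta L/F$. Therefore
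$$(L-\eta(X_0))\,\mathbf P(E)\le\sum p(x,y)(\eta(y)-\eta(x))^+\le(\delta L/F)^{1/2}(CL)^{1/2}.$$
For small $\delta$ and large $L$ this gives $\mathbf P(E)\le1/2$. ∎

*Proof of Theorem 3.1.* Apply Lemma 3.3(2) with $L=\log R$. The disc of $X_{\tau(L)}$ meets $\{|z|<R\}$. If this node is a face, the next node is one of its vertices and has a larger value of $h$. Decrease $\delta$ to absorb $h(X_0)$. ∎

## 4 Uniqueness of branched packings

Let $V_\Delta$ be the set of vertices of degree greater than $\Delta$.

**Theorem 4.1.** *Let $\mathbb K$ be parabolic, and let $P$ be a packing for $\mathbb K$ of finite valence. Suppose that one of the following holds.*

*(a) $\displaystyle\limsup_{\Delta\to\infty}\frac{\operatorname{VEL}(V_\Delta)}{\log\Delta}=\infty$.*

*(b) For every $\varepsilon>0$ there are arbitrarily large $R$ such that, for all $r\in[R,R^2]$, no circle of $P$ meets both $|z|=r$ and $|z|=r^{1+\varepsilon}$.*

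*Then every packing for $\mathbb K$ of finite valence with the same branch set as $P$ is similar to $P$.*

If the degrees are bounded, then $V_\Delta$ is eventually empty and (a) holds. Together with Theorem 2.1 and Lemma 2.3, this recovers [D2, Theorem 4.2]. Since $\mathcal R\le2\operatorname{VEL}$, we also get a criterion in terms of the simple random walk.

**Corollary 4.2.** *Let $\Delta_n$ be the largest degree in the combinatorial ball of radius $n$ about $o$, and let $\mathcal R_n$ be the resistance from $o$ to the complement of this ball. If $\liminf(\log\Delta_n)/\mathcal R_n=0$, then packings for $\mathbb K$ of finite valence are determined up to similarity by their branch sets.*

We need two lemmas. The first says that if two packings are not similar, their level sets cut across one another.

**Lemma 4.3.** *Let $P,Q$ be proper, non-similar packings with the same branch set. There is $\lambda\in(1,2]$ such that $W_P(t)\cap W_Q(s)\ne\emptyset$ whenever $t$ is large and $\lambda t\le s\le\lambda^4t$.*

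*Proof.* Let $\rho,\sigma$ be the labels of $P,Q$, and put $R=e^t$. We find in $W_P(t)$ one node of low $Q$-level and one of high $Q$-level.

Let $X'$ be the random path of Section 3 with $\rho$ and $\sigma$ interchanged. Lemma 3.3(1), with $T=\log(\rho/\sigma)(X_0')$, and Lemma 2.2(2) give
$$\mathbf E\sum_{x\in X'\cap A_P(t)}\sigma(x)\le CR.$$
Consecutive discs of a path meet. So for some realization, the first node outside $A_P(t)$ has a $Q$-disc meeting $\{|z|\le CR\}$. This node lies in $W_P(t)$.

Now consider $X$. Let $S$ be the largest modulus of a point in a $Q$-disc of $Y_P(t)$. The nodes visited from time $\tau(t-\log2)$ to time $\tau(t)$ lie in $Y_P(t)$. Their $P$-discs join $|z|=R/2$ to $|z|=R$, so their radii sum to at least $R/4$. By Lemma 3.3(2), with probability at least $1/2$ they all satisfy $h\ge\delta t-C$. Lemma 3.3(1) and Lemma 2.2(2), the latter applied to $Q$, now give
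$$R/8\le CR^{-\delta}S.$$
By (D2) and the openness of $S_Q$, the maximum $S$ is not attained on the $Q$-disc of a node of $A_P(t)$. So some node of $W_P(t)$ reaches $Q$-level $(1+\delta)t-C$.

Since $W_P(t)$ is connected, the union of the intervals $I_Q(x)$ over $x\in W_P(t)$ is an interval. We have shown that it contains $[t+C,(1+\delta)t-C]$. Choose $\lambda$ with $\lambda^4<1+\delta$. ∎

The second lemma takes the place of the Ring Lemma of [RS].

**Lemma 4.4.** *Let $P$ be proper. There are $c,t_0>0$ with the following property. If a node crosses a sufficiently long interval $I\subset[t_0,\infty)$, then some vertex of degree at least $|I|^c$ crosses a unit subinterval of $I$.*

*Proof.* Choose $t_0$ so that $A_P(t_0)$ contains the branch points and all nodes with $0\in D_x$, and so that $\Gamma_t$ is a Jordan curve for $t\ge t_0$. Fix $\ell_0\ge2$ with $e^{\ell_0/2}>4\nu+1$. Let $\Delta\ge3$ bound the degrees of the vertices crossing unit subintervals of $I$. It suffices to derive a contradiction from $|I|\ge\ell_0(\nu\Delta+1)^\nu$.

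Define intervals $I=I_0\supset\dots\supset I_\nu$ as follows. Let $G_j$ be the set of nodes crossing $I_j$. The circles of $G_j$ carry at most $\nu\Delta$ contact points. Their levels cut $I_j$ into pieces, and $I_{j+1}$ is the longest piece. The sets $G_j$ increase and have between $1$ and $\nu$ elements, so two consecutive ones coincide.

We thus obtain an interval $[a,b]$ with $b-a\ge\ell_0$ such that the set $G$ of nodes crossing it is nonempty, and no circle of $G$ has a contact point with level in $(a,b)$. Put $t=(a+b)/2$.

We claim that the discs of $G$ cover $\Gamma_t$. Suppose $x\in G$ and $z\in\partial\hat D_x\cap\Gamma_t$. Then $z$ lies on an arc of $\partial\hat D_x$ running from level $a$ to level $b$ with no contact point in its interior. By (D3) this arc lies in a single disc $\hat D_y$. So $y\in G$, and $z$ is interior to $\hat D_y$. The covered part of $\Gamma_t$ is therefore open, closed and nonempty, which proves the claim.

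Next, every $y\in W_P(t)$ reaches level $b$. If $y\notin G$, it shares a point of $\Gamma_t$ with some $x\in G$. This is not a contact point, so $x$ and $y$ are adjacent. If both corners of their lens had level at most $a$, the lens would lie in $\{|z|\le2e^a\}$ by (D3), and would miss level $t$. So one corner has level at least $b$.

Hence $W_P(t)$ has at most $\nu$ nodes, each of radius at least $(e^b-e^t)/2$. Put $A=A_P(t)$. The part of any circle inside $\{|z|<e^t\}$ has length at most $2\pi e^t$. So, summing over adjacent pairs,
$$0<\Sigma:=\sum_{x\in A,\ y\notin A}\alpha_\rho(y,x)\le\frac{4\pi\nu e^t}{e^b-e^t}<\pi .$$
On the other hand, (2.1) shows that $\Sigma+\sum_{x\in A}\Theta_\rho(x)$ is $\pi$ times the number of adjacent pairs meeting $A$. Every $\Theta_\rho(x)$ is a multiple of $2\pi$, so $\Sigma$ is a multiple of $\pi$. This is a contradiction. ∎

*Proof of Theorem 4.1.* Suppose that $Q$ has finite valence and the same branch set as $P$, but is not similar to $P$. Both packings are proper by Lemma 2.3. Take $\lambda$ from Lemma 4.3, and let $\nu$ serve for both packings. We show that (b) and (a) both fail.

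Let $t$ be large, and put $I=[t,\lambda t]$, $L=|I|$ and $a(x)=|I_P(x)\cap I|$. Let $B$ be a unit interval in $[\lambda^2t,\lambda^3t]$. For $s\in B$, Lemma 4.3 shows that the intervals $I_P(x)$ with $x\in W_Q(s)$ cover $I$. Averaging over $s$ gives
$$L\le\sum_xa(x)\,|I_Q(x)\cap B|\le\Big(\nu\sum_xa(x)^2\Big)^{1/2}.$$
Cover $I$ by at most $L+1$ consecutive unit intervals. The set $I_P(x)\cap I$ overlaps at most $a(x)+2$ of them, so Cauchy–Schwarz and Lemma 2.2(1) give $\sum a(x)^2\le(\max a+2)\,\nu(L+1)$. Consequently,
$$\text{for every large $t$, some node crosses a subinterval of $[t,\lambda t]$ of length $ct$.} \tag{4.1}$$
The circle of a face is covered by three vertex discs, so after dividing $c$ by $3$ we may take this node to be a vertex. Hence (b) fails.

Fix a large $T_0$ and put $T_k=\lambda^kT_0$. By (4.1) and Lemma 4.4, for each $n\ge1$ there is a vertex $v_n$ of degree at least $e^{cn}$ that crosses a unit interval $E_n\subset[T_n,T_{n+1}]$ in $P$. Fix $n$, and put $E_k=[T_k,T_k+1]$ for $0\le k<n$. Choose $t_k\in E_k$ for $0\le k\le n$, and $s_k\in[T_{k+2},T_{k+2}+1]$ for $1\le k\le n$, uniformly at random.

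By Lemma 4.3, $W_Q(s_k)$ meets both $W_P(t_{k-1})$ and $W_P(t_k)$. Let $Z_0$ be a fixed finite connected set of nodes containing $o$ and $Y_P(T_0+1)$. Then
$$Z=Z_0\cup\bigcup_kW_P(t_k)\cup\bigcup_kW_Q(s_k)$$
is connected and contains $o$ and $v_n$. Two vertices of a face are neighbors, so $Z$ contains an edge path from $o$ to $v_n$.

Let $q_P(x)$ be the probability that $x\in\bigcup_kW_P(t_k)$. If $I_P(x)$ meets two of the $E_k$, then $x$ crosses some $[T_k+1,T_k+2]$ with $k<n$. There are at most $\nu n$ such nodes. For every other node, $q_P(x)=|I_P(x)\cap E_k|$ for a single $k$. Hence $\sum q_P^2\le\nu(2n+1)$. The same argument applies to $Q$, so $\sum_x\mathbf P(x\in Z)^2\le Cn$.

For any weight $\omega$ on the vertices, it follows that
$$\mathbf E\sum_{v\in Z}\omega(v)\le\Big(Cn\sum_v\omega(v)^2\Big)^{1/2}.$$
Thus $\operatorname{VEL}(\{v_n\})\le Cn$. For large $\Delta$ there is $n\le C\log\Delta$ with $v_n\in V_\Delta$. So $\operatorname{VEL}(V_\Delta)\le C\log\Delta$, and (a) fails. ∎

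## 5 Non-uniqueness of branched packings

We now show that neither condition of Theorem 4.1 can be relaxed.

**Theorem 5.1.** *Let $d\ge2$ and $\varepsilon>0$. There are a parabolic triangulation $\mathbb K$ and a continuum of pairwise non-similar proper packings for $\mathbb K$, all of valence $d$ and with branch set $\{(o,d-1)\}$, such that:*

1. *$\displaystyle\liminf_{\Delta\to\infty}\operatorname{VEL}(V_\Delta)/\log\Delta\ge1/\varepsilon$;*
2. *in each of these packings, for all large $r$, no circle meets both $|z|=r$ and $|z|=r^{1+\varepsilon}$;*
3. *if $d\ge3$, then $\mathbb K$ is recurrent, and (1) holds with $\mathcal R$ in place of $\operatorname{VEL}$.*

The packings consist of two chains of growing circles, separated by much larger circles. One chain carries an angle $\gamma$ and the other an angle $\pi-\gamma$. The large circles let so little angle pass between the chains that $\gamma$ remains a free parameter.

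*Proof.* **Step 1: the complex.** Put $m=2d+1$. Let $\mathbb K_0$ be a star with center $o$ and $m$ boundary vertices, which occupy the *positions* $\mathbf Z/m$ in cyclic order. A *move* at position $i$ replaces its occupant $w$ by a new vertex $w^+$. It attaches two faces $\langle w,w^+,u\rangle$, where $u$ runs over the occupants of the positions $i\pm1$. The result is again a disc bounded by an $m$-cycle.

Fix $\lambda>1$ close to $1$, and then a large number $M$. Put $M_{-1}=M_0=0$, and for $n\ge1$ put
$$M_n=\lfloor M\lambda^n\rfloor,\qquad N_n=M_n-M_{n-2},\qquad i_n=dn \bmod m .$$
Note that $i_{n+2}=i_n-1$, and that any $m$ consecutive $i_n$ run through all positions. *Stage* $n$ consists of $N_n$ moves at $i_n$. If $d\ge3$, these are followed by one *extra move* at $i_n+1$. Let $\mathbb K_n$ be the complex after stage $n$. Every vertex is eventually replaced, so $\mathbb K=\bigcup\mathbb K_n$ triangulates an open disc.

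During the $N_n$ moves, let $a_n$ and $b_n$ be the occupants of $i_n-1$ and $i_n+1$, and let $w_0,\dots,w_{N_n}$ be the successive occupants of $i_n$. Let $a_{-1},a_0$ be the initial occupants of $i_1,i_2$; they are not neighbors. The definitions give the following.

- We have $w_0=a_{n-2}$ and $w_{N_n}=b_{n+2}$.
- If $d=2$, then $b_n=a_{n+1}$.
- If $d\ge3$, the extra move of stage $n$ replaces $b_n$ by $a_{n+m-4}$, between the neighbors $b_{n+2}$ and $a_{n+m-6}$.

So position $i_n$ is occupied in turn by $a_{n-2},w_1,\dots,w_{N_n-1},b_{n+2},a_{n+m-2}$, where the last two coincide if $d=2$.

**Step 2: angle systems.** An *angle system* on $\mathbb K_n$ assigns positive numbers to the corners of the faces, with sum $\pi$ in each face, $2\pi d$ at $o$, and $2\pi$ at the other interior vertices. The *mass* of a boundary vertex is the sum of its angles.

On $\mathbb K_0$ the masses add up to $m\pi-2\pi d=\pi$, and any positive masses with this sum occur. In a move, the mass of $w$ equals the sum of the four new angles not at $w$. Conversely, any division of that mass into four positive parts extends the angle system. In particular, the total mass is always $\pi$.

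Call a label *admissible* if its angles form an angle system. The inradius of a triangle with labels $r_1,r_2,r_3$ is $\sqrt{r_1r_2r_3/(r_1+r_2+r_3)}$. Hence
$$\text{the angle at $x$ in $\langle x,y,z\rangle$ increases with $\rho(z)$ to the limit $2\arctan\sqrt{\rho(y)/\rho(x)}$.} \tag{5.1}$$
For an admissible label, the two new angles at $w$ in a move add up to more than $\pi$. So do the two angles at $o$ next to any edge $ou$. By (5.1),
$$\rho(w^+)>\rho(w)\ \text{ in every move},\qquad\rho(u)>\rho(o)\ \text{ for }u\ne o. \tag{5.2}$$

Every angle system $\alpha^0$ has the same vertex sums as some admissible label ([CdV], [BS]). To see this, let $G'(s)=2\arctan e^s$, and minimize
$$\sum_{v\in f}\big[G(\xi_f-\xi_v)-\alpha^0(v,f)(\xi_f-\xi_v)\big]$$
over functions $\xi$ on nodes with $\xi_o=0$. Each term is a strictly convex function of $\xi_f-\xi_v$ tending to $+\infty$ in both directions, because $0<\alpha^0<\pi$. So the minimizer exists, is unique, and depends continuously on $\alpha^0$. The critical point equations say that $e^{\xi_f}$ is the inradius of $f$ for the label $e^{\xi_v}$, and that this label has the required angle sums.

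**Step 3: approximate solutions.** For $\gamma\in(0,\pi)$ put $\ell=\ell(\gamma)=-\log\tan(\gamma/4)$, so that $\tanh\ell=\cos(\gamma/2)$. Take half-planes $a,b$ whose common exterior is a wedge of angle $\pi-\gamma$. Inscribe in it discs $w_0,\dots,w_N$, with $w_j$ centered at distance $e^{2\ell j}$ from the apex. Consecutive discs are tangent, and for $0<j<N$ the disc $w_j$ is surrounded once by $w_{j-1},a,w_{j+1},b$.

Invert in the unit circle about the point where $w_N$ touches $b$. Then $b$ and $w_N$ become half-planes. A disc of radius $r$, whose tangents from the pole have length $\tau$, acquires radius $r/\tau^2$. The line $\partial a$, at distance $e^{2\ell N}\sin(\gamma/2)\sin\gamma$ from the pole, becomes a circle whose diameter is the reciprocal of that distance. The new radii therefore satisfy
$$\frac{r(w_j)}{r(a)}=\frac{\tanh^2\ell}{\sinh^2((N-j)\ell)}\le1,\qquad0\le j<N. \tag{5.3}$$

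Consider the $2N$ faces $\langle w_{j-1},w_j,a\rangle$ and $\langle w_{j-1},w_j,b\rangle$ with these radii. The angle sums are $2\pi$ at $w_1,\dots,w_{N-1}$, and $0$ at $b$ and $w_N$. By (5.1) and (5.3), the sum at $w_0$ is
$$4\arctan e^\ell+O(e^{-\ell N})=2\pi-\gamma+O(e^{-\ell N}).$$
All the angles add up to $2N\pi$, so the sum at $a$ is $\gamma+O(e^{-\ell N})$.

Choose $\kappa\in(0,\pi/4)$ so that $\ell(\gamma)/\ell(\pi/2)\in[\lambda^{-1/8},\lambda^{1/8}]$ whenever $|\gamma-\pi/2|\le\kappa$. For such $\gamma$, put $\gamma_n=\gamma$ for odd $n$ and $\gamma_n=\pi-\gamma$ for even $n$, and write $\ell_n=\ell(\gamma_n)$. Define a label $\mu=\mu^\gamma$ as follows.

- Put $\mu(o)=1$, and $\mu(a_n)=e^{2\ell_n}$ for $n=-1,0$.
- For $n\ge1$, starting from $w_0=a_{n-2}$, label $w_1,\dots,w_{N_n-1},a_n$ in the proportions (5.3), with $\ell=\ell_n$ and $N=N_n$.
- If $d\ge3$, put $\mu(b_n)=\sqrt{\mu(a_n)\mu(a_{n+1})}$.

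In Steps 3 and 4, constants do not depend on $M$, $n$ or $\gamma$. For $n\ge1$ we have $\log\mu(a_n)=2\ell_nM\lambda^n+O(n)$. Put $H_n=2\ell(\pi/2)M\lambda^n$. For large $M$,
$$\lambda^{-1/4}H_n\le\log\mu(a_n)\le\lambda^{1/4}H_n\qquad(n\ge1). \tag{5.4}$$

In each face, declare certain vertices *large*:

- in $\mathbb K_0$, all vertices except $o,a_{-1},a_0$;
- in the $N_n$ moves of stage $n$, the vertices $b_n$ and $b_{n+2}$;
- in the extra move of stage $n$, all vertices except $b_n$.

By (5.4), in a face of stage $n\ge0$ the label of a large vertex exceeds that of a non-large one by a factor of at least $\exp(cM\lambda^n)$. The *ideal angles* of a face are obtained by sending its large labels to $\infty$. By (5.1), the angles at large vertices are $O(\exp(-cM\lambda^n))$. Monotonicity and the angle sum $\pi$ then show that every angle of $\mu$ is this close to the ideal one.

We now add up the ideal angles.

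- In $\mathbb K_0$, the vertex $a_n$ ($n=-1,0$) receives $4\arctan e^{-\ell_n}=\gamma_n$, and $o$ receives $m\pi-\gamma_{-1}-\gamma_0=2\pi d$.
- In the $N_n$ moves of stage $n$, the vertices $w_1,\dots,w_{N_n-1}$ each receive $2\pi$. Up to errors $O(e^{-\ell_nN_n})$, the vertex $a_{n-2}$ receives $2\pi-\gamma_n$ and $a_n$ receives $\gamma_n$.
- In the extra move, $b_n$ receives $2\pi$.

All other ideal angles vanish.

Define $\Theta_n^\gamma$ on $\mathbb K_n$ to be $2\pi d$ at $o$ and $2\pi$ at the other interior vertices. On the boundary, let it be $\gamma_{n-1}$ at $a_{n-1}$, $\gamma_n$ at $a_n$, and $0$ elsewhere. Stage $k$ has $O(M\lambda^k)$ faces, and $N_k\ge cM\lambda^k$. So, with angle sums computed in $\mathbb K_n$,
$$\sum_v|\Theta_\mu(v)-\Theta_n^\gamma(v)|\le\theta:=C\sum_{k\ge0}M\lambda^k\exp(-cM\lambda^k). \tag{5.5}$$
Note that $\theta\to0$ as $M\to\infty$.

**Step 4: exact solutions.** There are angle systems on $\mathbb K_n$ whose vertex sums are arbitrarily close to $\Theta_n^\gamma$. Indeed, start with masses close to $\gamma_{-1},\gamma_0$ at $a_{-1},a_0$. In stage $k$, pass almost all the mass of $w_{j-1}$ to $w_j$ for $j<N_k$, and almost all the mass of $w_{N_k-1}$ to $a_k$.

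Do this for $\gamma=\pi/2\pm\kappa$ and interpolate linearly; $\Theta_n^\gamma$ is affine in $\gamma$. Step 2 then gives admissible labels $\rho=\rho_n^\gamma$ on $\mathbb K_n$, continuous in $\gamma$, with $\rho(o)=1$ and $\sum_v|\Theta_\rho(v)-\Theta_\mu(v)|\le2\theta$.

*Every angle of $\rho$ is within $2\theta$ of the corresponding angle of $\mu$.* To prove this, put $h=\log(\rho/\mu)$ and $J=\alpha_\rho-\alpha_\mu$. If $x,y$ are adjacent and $h(y)>h(x)$, let $A=\{h\le h(x)\}$. Then $J$ is positive on all pairs leaving $A$. Its sum over these pairs is $\sum_A(\Theta_\rho-\Theta_\mu)\le2\theta$, so $J(x,y)\le2\theta$.

For $1\le k\le n$, join $o$ to $a_k$ by the path that starts with $a_{-1}$ or $a_0$ and runs through $w_1,\dots,w_{N_j-1},a_j$ in each stage $j\le k$ of the same parity as $k$. This path has $M_k+1$ edges. Each edge $uv$ of it has $\mu(u)/\mu(v)$ bounded above and below, and lies in a face whose third vertex is large. So the $\mu$-angles of that face at $u$ and $v$ lie in $[c,\pi-c]$.

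For any label, the ratio of the labels of $u$ and $v$ is $\tan(\alpha_v/2)/\tan(\alpha_u/2)$, where $\alpha_u,\alpha_v$ are those two angles. Hence $|h(u)-h(v)|\le C\theta$, and so $|h(a_k)|\le C\theta(M_k+1)$. For large $M$, (5.4) gives
$$\lambda^{-1/2}H_k\le\log\rho(a_k)\le\lambda^{1/2}H_k\qquad(1\le k\le n). \tag{5.6}$$

The sum of the two angles of $\rho_n^\gamma$ at $a_{-1}$ in $\mathbb K_0$ is continuous in $\gamma$ and within $C\theta$ of $\gamma$. Take $M$ so large that $C\theta<\kappa/2$. Then for every $\phi$ with $|\phi-\pi/2|\le\kappa/2$, and every $n$, some $\gamma$ makes this sum equal to $\phi$.

By (5.2) and (5.6), the resulting labels are bounded above and below at each vertex, uniformly in $n$. A subsequence converges to an admissible label $\rho_\phi$ on $\mathbb K$ that satisfies (5.6) for all $k$. Let $P_\phi$ be its packing, with $o$ centered at $0$. Its branch set is $\{(o,d-1)\}$. Different values of $\phi$ give different angles, and hence non-similar packings.

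**Step 5: properness and (2).** Let $n\ge m+2$, and let $r_n$ be the least label on the boundary of $\mathbb K_n$. By Step 1, (5.2) and (5.6),
$$\log r_n\ge\lambda^{-1/2}H_{n-m-1},\qquad\log\rho_\phi\le\lambda^{1/2}H_{n+m}\ \text{ on }\mathbb K_n .$$

Consider the piecewise affine function equal to $0$ at the vertices of $\mathbb K_n$ and to $1$ at all other vertices. Faces outside $\mathbb K_n$ have all labels at least $r_n$, and each altitude of a face exceeds the label of its vertex. So this function is $1/r_n$-Lipschitz. It equals $1$ on all faces outside $\mathbb K_{n+m}$, which are therefore at distance at least $r_n$ from $o$.

Since $r_n\to\infty$, the surface is complete. It is simply connected and flat except at $o$, so it is the cone of angle $2\pi d$. Thus $P_\phi$ is proper of valence $d$, and $|S_{P_\phi}|$ is the distance from $o$.

A vertex $v$ created in stage $n+m+1$ has $\operatorname{dist}(0,D_v)\ge r_n$, while $\log\rho_\phi(v)\le\lambda^{1/2}H_{n+2m+1}\le\lambda^{3m+3}\log r_n$. This proves (2) if $\lambda^{3m+3}<1+\varepsilon$.

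**Step 6: (1) and (3).** All neighbors of a vertex of $\mathbb K_n$ lie in $\mathbb K_{n+m}$, which has at most $C_0\lambda^n$ vertices, with $C_0$ independent of $n$. So $V_\Delta$ misses $\mathbb K_n$ for $n=\lfloor\log(\Delta/C_0)/\log\lambda\rfloor$.

The boundaries of $\mathbb K_m,\mathbb K_{2m},\dots$ are disjoint $m$-cycles surrounding $o$. Giving weight $1$ to those in $\mathbb K_n$ shows that the complement of $\mathbb K_n$ has extremal length at least $\lfloor n/m\rfloor/m$. Hence $\mathbb K$ is parabolic by Theorem 2.1, and (1) holds if $m^2\log\lambda\le\varepsilon$.

Now let $d\ge3$. The sets $\{o,a_{-1},a_0\}$ and $\{a_k,b_k,w_1,\dots,w_{N_k-1}\}$, $k\ge1$, partition the vertices. Let $\iota$ be $0$ on the first set and $k$ on the $k$-th of the others. Of the edges created in stage $k$, all but seven join vertices with $\iota=k$. The exceptions are $w_0w_1$ and the six edges of the last two moves, and their endpoints have $|\iota-k|\le m$.

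So $\min(\iota,n)$ has Dirichlet energy at most $C_mn$, where $C_m$ depends only on $m$. It vanishes at $o$ and equals $n$ outside $\mathbb K_n$. The resistance from $o$ to the complement of $\mathbb K_n$ is therefore at least $n/C_m$. This proves recurrence, and gives (3) if $C_m\log\lambda\le\varepsilon$. ∎

**Concluding Remarks.** (1) Theorem 5.1 disproves both statements proposed at the end of [D2]. One special case of the first is left open: a recurrent triangulation with a single branch point of order one. Our example for $d=2$ is transient, since $a_n$ and $a_{n+1}$ have $N_n-1$ common neighbors among the $w_j$ and $\sum1/N_n<\infty$.

(2) We have not described the set of all packings with a given branch set when uniqueness fails. We expect it to be finite-dimensional, with dimension bounded in terms of the valence.
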